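# Splitting number past a singular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if $s(\kappa)\ge\mu$ for a singular cardinal $\mu>\kappa$ of cofinality less than $\kappa$, then $\kappa$ is $H_{\mu^+}$-strong in an inner model. This degree of strongness is optimal. In particular, $o(\kappa)=\lambda$ does not always suffice for $s(\kappa)=\lambda$, contrary to an expectation of Ben-Neria and Gitik.

## 0. Introduction

For regular $\kappa$, the splitting number $s(\kappa)$ is the least size of a family $\mathcal S\subseteq\mathcal P(\kappa)$ such that every $a\in[\kappa]^\kappa$ has $|a\cap b|=|a\setminus b|=\kappa$ for some $b\in\mathcal S$. For uncountable $\kappa$, $s(\kappa)>\kappa$ holds exactly when $\kappa$ is weakly compact [7]. Kamo obtained $s(\kappa)\ge\kappa^{++}$ from supercompactness, and Zapletal [8] showed that it requires an inner model with $o(\alpha)=\alpha^{++}$.

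Ben-Neria and Gitik [1] proved Zapletal's bound optimal and extended it to regular $\lambda>\kappa^+$, with two restrictions. Under GCH, $o(\kappa)\ge\lambda$ suffices to force $s(\kappa)=\lambda$ without collapsing cardinals, unless $\lambda$ is the successor of a singular cardinal of cofinality $\le\kappa$. Conversely, if $0^{\P}$ does not exist, $s(\kappa)\ge\lambda$ gives an inner model with $o(\kappa)\ge\lambda$, unless $\lambda$ is the successor of a singular cardinal of cofinality $\le\omega_1$. Here $o(\kappa)$ counts extenders. In a footnote to their Theorem 1 they express the belief that the forcing can be made to work for all regular $\lambda>\kappa^+$. We show that the lower bound jumps instead.

**Theorem.** *Suppose that $0^{\P}$ does not exist. Let $K$ be the core model and let $\kappa>\aleph_0$ be regular.*

1. *If $s(\kappa)\ge\mu$, where $\mu>\kappa$ is a cardinal and $\mathrm{cf}(\mu)<\kappa$, then the sequence of $K$ has a total extender with critical point $\kappa$ and index at least $\mu^+$. Thus $\kappa$ is $H_{\mu^+}$-strong in $K$, and $o^K(\kappa)>\mu^+$.*
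2. *If $s(\kappa)\ge\kappa^{+\kappa}$, then $K$ satisfies "some $\nu<\kappa$ is $H_{\nu^{+\nu+1}}$-strong".*

If $0^{\P}$ exists, iterating it gives an inner model in which $\kappa$ is strong. So in either case

$$\mathrm{Con}\big(\exists\kappa>\aleph_0\ \ s(\kappa)\ge\kappa^{+\omega}\big)\ \to\ \mathrm{Con}\big(\exists\alpha\ \ \alpha\text{ is }(\alpha+\omega+1)\text{-strong}\big).$$

Part (1) removes the restriction from the lower bound in [1]. It also shows that the restriction cannot be removed from the forcing theorem. Indeed, $K$ is unchanged by set forcing, so over a core model with $o(\kappa)=\mu^+$ no cardinal preserving set forcing gives even $s(\kappa)\ge\mu$. An $(\alpha+\omega+1)$-strong cardinal yields a set model of $\exists\beta\ o(\beta)\ge\beta^{+\omega+1}$. Hence $s(\kappa)=\kappa^{+\omega+1}$ is strictly stronger in consistency than $o(\kappa)=\kappa^{+\omega+1}$. By (2), the same happens at $\kappa^{+\kappa+1}$.

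In (1), $\mu^+$ cannot be replaced by $\mu^{++}$. The forcing of [1], applied over a core model with $o(\kappa)=\mu^{++}$, gives $s(\kappa)=\mu^{++}$, while $\kappa$ is not $H_{\mu^{++}}$-strong in $K$. We do not determine the exact consistency strength of $s(\kappa)\ge\mu$.

As in [8], we use ultrapowers generated by unsplit sets. From [1] we take the use of Gitik's idea [2] that an extender used uncountably often in an iteration can be reconstructed. Lemma 6 is a version of it, and identifying indiscernibles by a game follows Gitik and Mitchell [3]. Successors of singular cardinals of small cofinality also play a special role in the work on $2^\kappa$ in [2], [3]. The difficulty here is that all our ultrapowers have size less than $\mu$, so none of them sees the extender we want. We first find analogous extenders on many cardinals below $\kappa$, and then glue them together.

## 1. Preliminaries

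From now on $0^{\P}$ does not exist, $\kappa>\aleph_0$ is regular, $\mu>\kappa$ is a limit cardinal, and $s(\kappa)\ge\mu$. So $\kappa$ is inaccessible and $2^\kappa\ge\mu$. We fix a regular $\rho$ with $\omega_2\le\rho<\kappa$.

We use Mitchell–Steel indexing [6], and $K|\beta$ is the $\beta$-th level of $K$ without its top extender. An *extender of $K$ on $\nu$* is a total extender $E$ on the sequence of $K$ with critical point $\nu$. Its index is $\mathrm{lh}(E)$ and its ultrapower map is $\pi_E$. We need the following standard facts; see [9, Chapter 8] and [5], and for covering [3, §2] and [4].

**(K1)** $K$ satisfies ZFC and GCH, and its linear iterates are wellfounded. The core model of $V_\kappa$ is $K|\kappa$. For an uncountable $K$-cardinal $\beta$, the universe of $K|\beta$ is $H_\beta^K$, and $<_K$ enumerates it in type $\beta$.

**(K2)** Let $E$ be an extender of $K$ on $\nu$. Then $\mathrm{lh}(E)$ is a successor cardinal of $\mathrm{Ult}(K,E)$, and $(\nu^+)^K<\mathrm{lh}(E)<\pi_E(\nu)$. The generators of $E$ lie below $\mathrm{lh}(E)$, and $K$ and $\mathrm{Ult}(K,E)$ agree below $\mathrm{lh}(E)$. The extenders of $\mathrm{Ult}(K,E)$ on $\nu$ are those of $K$ with index less than $\mathrm{lh}(E)$. There is no measurable cardinal of $\mathrm{Ult}(K,E)$ in $(\nu,\mathrm{lh}(E)]$. If $\nu'>\nu$ is measurable in $K$, the indices of extenders on $\nu$ are bounded below $\nu'$.

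**(K3)** Every elementary embedding of $K$ into a transitive class $P$ is the map of a linear iteration $\langle K_\alpha,E_\alpha,i_{\alpha\alpha'}\rangle$. Here $E_\alpha$ is the first extender of $K_\alpha$ that is not on the sequence of $P$, and $\mathrm{crit}(E_{\alpha'})>\mathrm{lh}(E_\alpha)$ for $\alpha<\alpha'$.

**(K4)** If $X\subseteq\beta$, $2^{|X|+\omega_1}<\nu$, and $K$ has no measurable cardinal in $(\nu,\beta]$, then $X$ is included in a set in $K$ of $K$-cardinality at most $\nu$.

The last fact is the usual consequence of the covering lemma, by induction on $\beta$, for an interval in which no indiscernibles are needed.

**Definition 1.** Fix a large regular $\chi$. A *small model* is an $\mathcal M\prec H_\chi$ of size less than $\mu$ which is closed under $\rho$-sequences and includes $V_\kappa\cup H_{\kappa^+}^K$. Choose an unbounded $A\subseteq\kappa$ split by no member of $\mathcal M$. The sets in $\mathcal M$ containing a tail of $A$ form an $\mathcal M$-ultrafilter, and fewer than $\kappa$ of them always have a common element. Let $N$ be the transitive collapse of the ultrapower of $V_\kappa$ by the functions $\kappa\to V_\kappa$ in $\mathcal M$. We call $N$ an *ultrapower given by $\mathcal M$*, and write $W=K^N$.

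For $X\subseteq V_\kappa$ in $\mathcal M$, let $j(X)\subseteq N$ be the corresponding class of $N$. Łoś's theorem holds with these predicates, $N$ is closed under $\rho$-sequences, and $\mathcal P(\kappa)\cap\mathcal M\subseteq N$.

Form also the ultrapower of $K$ by the functions $h\circ f$, where $h\in K$ and $f\in\mathcal M\cap{}^\kappa\kappa$. It is wellfounded, its level $j(\kappa)$ is $W$, and its embedding agrees with $j$ on the subsets of $K|\kappa$ in $K$. Let $\langle K_\alpha,E_\alpha,i_{\alpha\alpha'}\rangle$ be the iteration provided by (K3), and put $\nu_\alpha=\mathrm{crit}(E_\alpha)$.

Call $\alpha$ a *stage* if $\nu_\alpha\le i_{0\alpha}(\kappa)$, and a *principal stage* if equality holds. The stages form an initial segment of the iteration, and the remaining critical points exceed $j(\kappa)$. By (K2) and (K3), every stage $\alpha$ has the following properties, which we use without comment.

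- $W$ and $K_\alpha$ agree below $\mathrm{lh}(E_\alpha)$, which is a successor cardinal of $W$. They have the same subsets of $\nu_\alpha$, and every subset of $\mathrm{lh}(E_\alpha)$ in $W$ is in $K_\alpha$.
- The extenders of $W$ on $\nu_\alpha$ are those of $K_\alpha$ with index less than $\mathrm{lh}(E_\alpha)$. There is no measurable cardinal of $W$ in $(\nu_\alpha,\mathrm{lh}(E_\alpha)]$.
- If $\alpha$ is principal, then $i_{0\alpha}(X)=j(X)\cap(W|\nu_\alpha)$ for all $X\subseteq K|\kappa$ in $K$. Otherwise $\mathrm{lh}(E_\alpha)<i_{0\alpha}(\kappa)$.

**Lemma 2.** *Let $\alpha$ be a stage and $\beta$ a regular cardinal of $W$ with $\nu_\alpha<\beta\le\mathrm{lh}(E_\alpha)$. Every subset of $W|\beta$ of size at most $\rho$ is included in the range of a function in $W|\beta$ with domain $\nu_\alpha$.*

*Proof.* The set belongs to $N$. Identify it with a subset of $\beta$ and apply (K4) in $N$. The covering set is bounded in $\beta$ by regularity. ∎

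**Definition 3.** A *chain* is an increasing sequence $\langle\alpha_k\rangle$ of stages, of regular uncountable length at most $\rho$, whose supremum $\alpha$ is a stage and which satisfies $i_{\alpha_k\alpha}(\nu_{\alpha_k})=\nu_\alpha$ for all $k$. For a chain we always write

$$i_k=i_{\alpha_k\alpha},\qquad c_k=\nu_{\alpha_k},\qquad c_*=\nu_\alpha=\sup_k c_k,\qquad F_k=i_k(E_{\alpha_k}).$$

We identify the chain with $c=\langle c_k\rangle$. "Almost all $k$" means all sufficiently large $k$.

Each element of $K_\alpha$ is in the range of almost all $i_k$. For each fixed $k$, it also has the form $i_k(h)(a)$ with $a\in[c_*]^{<\omega}$. So $i_k$ is continuous at ordinals whose cofinality in $K_{\alpha_k}$ is not $c_k$. Any increasing sequence of principal stages of regular uncountable length at most $\rho$ is a chain with principal limit, since $\mathrm{cf}(j(\kappa))>\rho$.

The maps $i_k$ need not belong to $N$. The next definition lets $N$ recognize the sequences $\langle i_k^{-1}(\gamma)\rangle$ nevertheless.

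**Definition 4.** Let $c=\langle c_k\rangle$ be any increasing sequence of ordinals of regular uncountable length, with supremum $c_*$. Let $\gamma\le\beta$ and $\gamma_k\le\beta_k$. In round $n<\omega$ of the game $\mathcal G(\beta,\vec\beta,\gamma,\vec\gamma)$, player I plays a function $g^n:c_*\to\gamma$ in $K|\beta$. Player II answers with functions $g^n_k:c_k\to\gamma_k$ in $K|\beta_k$, for almost all $k$. She must ensure that, for all $m,m'\le n$ and almost all $k$,

$$g^m(a)<g^{m'}(b)\iff g^m_k(a)<g^{m'}_k(b)\qquad(a,b<c_k).$$

She wins if she is never stuck.

A sequence is *minimal* with a property if it has the property, and no sequence that is pointwise at most as large, and smaller unboundedly often, has it. Let $\Phi(c,\beta,\vec\beta,\gamma,\vec\gamma)$ say that

- $\vec\beta$ is minimal among the $\vec\beta'$ for which II wins $\mathcal G(\beta,\vec\beta',\beta,\vec\beta')$, and
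- $\vec\gamma$ is minimal among the $\vec\gamma'$ for which II wins $\mathcal G(\beta,\vec\beta,\gamma,\vec\gamma')$.

We say that $\vec\beta$ *converges* to $\beta$ if $\Phi(c,\beta,\vec\beta,\beta,\vec\beta)$ holds.

**Lemma 5.** *Given a chain, let $\beta$ be a regular cardinal of $W$ with $c_*<\beta\le\mathrm{lh}(E_\alpha)$. Let $\gamma\le\beta$ and $\gamma_k\le\beta_k\le\mathrm{lh}(E_{\alpha_k})$. Then $N\models\Phi(c,\beta,\vec\beta,\gamma,\vec\gamma)$ if and only if $i_k(\beta_k)=\beta$ and $i_k(\gamma_k)=\gamma$ for almost all $k$.*

*Proof.* Consider the game defined from $W$. It is closed for II and all its positions are in $N$, so it has the same winner in $N$ and in $V$. It suffices to prove:

(a) If $\beta\le i_k(\beta_k)$ and $\gamma\le i_k(\gamma_k)$ for almost all $k$, then II wins.

(b) If $i_k(\beta_k)\le\beta$ and $i_k(\gamma_k)<\gamma$ for all $k$ in an unbounded set $Z$, then I wins.

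Indeed, (a) and (b) show that the first minimality condition says $\beta_k=i_k^{-1}(\beta)$ for almost all $k$. Given this, they show that the second says $\gamma_k=i_k^{-1}(\gamma)$ for almost all $k$.

For (a), II plays $g^n_k=i_k^{-1}(g^n)$. This lies in $K_{\alpha_k}|\beta_k=W|\beta_k$, and $i_k$ fixes the ordinals below $c_k$.

For (b), I uses Lemma 2 to choose $g^0$ with $i_k(\gamma_k)\in\mathrm{ran}(g^0)$ for all $k\in Z$. After II's $n$-th move, the functions $i_k(g^n_k)$, for $k\in Z$, map $c_*$ into $\gamma$ and belong to $W|\beta$. By Lemma 2, I can choose $g^{n+1}$ whose range includes all their ranges.

Suppose II is never stuck. Take $k\in Z$ so large that all her obligations hold at $k$ and each $g^n$ has a preimage $h^n$ under $i_k$. Let $S=\bigcup_n\mathrm{ran}(h^n)$. Then $\gamma_k\in S$, and $h^n(a)\mapsto g_k^n(a)$ is an order preserving map of $S$ into $S\cap\gamma_k$. This is impossible. ∎

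**Lemma 6.** *For every chain and almost all $k$, $\mathrm{lh}(F_k)<\mathrm{lh}(E_\alpha)$, and so $F_k$ is an extender of $W$.*

*Proof.* Otherwise we can thin out the chain so that $G_k=i_k^{-1}(E_\alpha)$ exists for all $k$, and either $G_k=E_{\alpha_k}$ for all $k$, or $G_k$ is an extender of $W$ for all $k$.

Apply Lemma 5 with $\beta=\mathrm{lh}(E_\alpha)$ and $\beta_k=\mathrm{lh}(G_k)$. It shows that $N$ can compute $a_k=i_k^{-1}(a)$, for almost all $k$, uniformly from $a\in[\beta]^{<\omega}$. For $X\subseteq[c_*]^{|a|}$ in $W$ and almost all $k$,

$$a\in\pi_{E_\alpha}(X)\iff a_k\in\pi_{G_k}\big(X\cap[c_k]^{|a|}\big).$$

In the first case the right side says just $a_k\in X$, because $i_{\alpha_k+1,\alpha}$ fixes $a_k$. In the second case $\langle G_k\rangle\in N$. Either way, $E_\alpha\in N$.

Moreover, $\mathrm{Ult}(W,E_\alpha)$ is wellfounded. A descending sequence $[a^n,h^n]$ would give, for large $k$, the descending sequence $h^n(a^n_k)$ in the first case, and $\pi_{G_k}(h^n)(a^n_k)$ in the second.

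By (K3) in $N$, some extender of $W$ on $c_*$ is missing from $\mathrm{Ult}(W,E_\alpha)$. But this model agrees with $\mathrm{Ult}(K_\alpha,E_\alpha)$, and hence with $W$, below $\beta$. All extenders of $W$ on $c_*$ have index below $\beta$, a contradiction. ∎

**Corollary 7.** *Let $\theta>\kappa$ be regular, and let a small model contain $\theta^+$ subsets of $\kappa$. Every ultrapower given by it has a principal stage $\alpha$ with $\mathrm{lh}(E_\alpha)\ge i_{0\alpha}(\theta)$.*

*Proof.* Otherwise $E_\alpha\in i_{0\alpha}(K|\theta)$ for every stage $\alpha$. By induction, $|i_{0\alpha}(K|\theta)|\le\theta+|\alpha|$. Since $N$ contains $\theta^+$ subsets of $\kappa$, we have $j(\kappa)\ge\theta^+$, so there are at least $\theta^+$ stages.

By Fodor's lemma there are $\alpha'$, $E$, and a stationary set $S\subseteq\theta^+$ of ordinals of cofinality $\omega_1$, such that $E_\alpha=i_{\alpha'\alpha}(E)$ for all $\alpha\in S$. An increasing $\omega_1$-sequence in $S$ with limit in $S$ is a chain that contradicts Lemma 6. ∎

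**Corollary 8.** *For every $\theta<\mu$, $K$ has an extender on $\kappa$ with index at least $\theta$. Every subset of $H_\chi$ of size less than $\mu$ is included in a small model.*

*Proof.* There are small models of size $\kappa^+$, so $K$ has extenders on $\kappa$. Suppose that the supremum $\delta$ of their indices is less than $\mu$, and put $\theta_0=|\delta|+\kappa^+$. There is no measurable cardinal of $K$ in $(\kappa,\delta]$. So (K4) and GCH in $K$ give $\theta_0^\rho\le\theta_0^+$. Hence some small model contains $\theta_0^{++}$ subsets of $\kappa$. Corollary 7 and the elementarity of $i_{0\alpha}$ now give an extender of $K$ on $\kappa$ with index at least $\theta_0^+$, a contradiction.

It follows that $K$ has no measurable cardinal in $(\kappa,\mu)$. By (K4) again, $\theta^\rho\le\theta^+$ for all cardinals $\theta\in[\kappa,\mu)$. This gives the second assertion. ∎

In particular, $\kappa$ is a limit of measurable cardinals in $K$.

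We say that something holds *in all large ultrapowers* if there is a small model $\mathcal M_0$ such that it holds in every ultrapower given by a small $\mathcal M\supseteq\mathcal M_0$. By Corollary 8, any finitely many such assertions hold together.

## 2. Proof of the Theorem

We first represent the ordinals below $\mu$ by functions, in a way that does not depend on the ultrapower.

**Lemma 9.** *Let $\theta$ be regular with $\kappa^+<\theta<\mu$. There are an unbounded $A_\theta\subseteq\kappa$ and functions $f_\gamma:A_\theta\to\kappa$, for $\gamma\le\theta$, with the following property. In all large ultrapowers, every $\eta\in j(A_\theta)\setminus\kappa$ is the critical point of a principal stage $\alpha$ such that*

$$\mathrm{lh}(E_\alpha)>i_{0\alpha}(\theta)\qquad\text{and}\qquad j(f_\gamma)(\eta)=i_{0\alpha}(\gamma)\quad(\gamma\le\theta).$$

*Proof.* Put $Q=K|\theta^+$. Apply Corollary 7 to $\theta^+$. We obtain a small model $\bar{\mathcal M}$, an unsplit set $A$, an ultrapower $\bar N$, and a principal stage whose iteration map $\bar i$ sends $Q$ to a level of $K^{\bar N}$. The height of this level is a cardinal of $K^{\bar N}$.

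Write $\bar i(\kappa)=[g]$ and $\bar i(\gamma)=[p_\gamma]$. Shrinking $A$, which does not change $\bar N$, we may assume that $g$ is increasing on $A$. Let $A_\theta=g[A]$, and let $f_\gamma(g(\nu))=p_\gamma(\nu)$ for $\nu\in A$.

Let $N$ be given by a small model that includes $\bar{\mathcal M}$ and contains $A$ and all the $f_\gamma$. Let $\eta\in j(A_\theta)\setminus\kappa$, say $\eta=j(g)(\zeta)$ with $\zeta\in j(A)\setminus\kappa$. The map $[p]\mapsto j(p)(\zeta)$ is an elementary embedding of $\bar N$ into $N$. Composing it with $\bar i$, we get an elementary $\pi:Q\to W|\beta$, where $\beta$ is a cardinal of $W$, such that

$$\pi(\gamma)=j(f_\gamma)(\eta)\quad(\gamma\le\theta),\qquad \pi(X)=j(X)\cap\eta\quad(X\in\mathcal P(\kappa)\cap K).$$

In particular, $\eta\in j(D)$ for every club $D\subseteq\kappa$ in $K$.

*The ordinal $\eta$ is a principal critical point.* Let $\alpha$ be least with $\nu_\alpha\ge\eta$, or the last index of the iteration if there is no such $\alpha$. Put $i=i_{0\alpha}$. Since $\eta$ is a limit of measurable cardinals of $W$, all earlier extenders have index below $\eta$. So every element of $K_\alpha$ has the form $i(h)(a)$ with $a\in[\eta]^{<\omega}$.

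We have $i(\kappa)\ge\eta$, since otherwise $j(\kappa)=i(\kappa)<\eta$. If $i(\kappa)>\eta$, write $\eta=i(h)(a)$ with $h:[\kappa]^{<\omega}\to\kappa$. Then $j(h)(a)\ge\eta$, although $\eta$ is closed under $j(h)$. Thus $i(\kappa)=\eta<j(\kappa)$, and so $\nu_\alpha=\eta$.

*The extender $E_\alpha$ is long enough.* The maps $i$ and $\pi$ agree on $\mathcal P(\kappa)\cap K$. Therefore

$$\sigma(i(h)(a))=\pi(h)(a)\qquad(h\in Q,\ a\in[\eta]^{<\omega})$$

defines an elementary $\sigma:i(Q)\to W|\beta$. It fixes all ordinals $\le\eta$ and satisfies $\sigma\circ i=\pi$. If $\mathrm{lh}(E_\alpha)<i(\theta^+)$, then $\sigma(E_\alpha)$ is an extender of $W$ on $\eta$ with index at least $\mathrm{lh}(E_\alpha)$, which is impossible. So $\mathrm{lh}(E_\alpha)\ge i(\theta^+)$ and $i(Q)=W|i(\theta^+)$.

*The map $\sigma$ fixes all ordinals $\le i(\theta)$.* Otherwise let $\delta\in(\eta,i(\theta)]$ be its critical point, and put

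$$U=\{Y\in\mathcal P(\delta)\cap K_\alpha:\delta\in\sigma(Y)\}.$$

This $K_\alpha$-ultrafilter is countably complete. To see this, use Lemma 2 to include countably many given members of $U$ in the range of some $G\in i(Q)$ with domain $\eta$. The set $\{a<\eta:G(a)\in U\}$ can be computed from $G$ and $\sigma(G)$, so it belongs to $W$ and hence to $i(Q)$. The intersection of the corresponding sets $G(a)$ is then in $U$.

So we have an ultrapower map $\pi_U:K_\alpha\to P$ with $P$ transitive and critical point $\delta$. Apply (K3) to $\pi_U\circ i$. Since $P$ and $K_\alpha$ agree below $\delta$, the resulting iteration begins with the extenders $E_{\alpha'}$ for $\alpha'<\alpha$. Hence $\pi_U\circ i=r\circ i$ for an iteration map $r:K_\alpha\to P$ whose first extender, if any, has index at least $\delta$.

The critical point of $r$ is not below $\eta$, by (K2), since $\eta$ is measurable in $K_\alpha$. It is not $\eta$ either, since $r(\eta)=\pi_U(\eta)=\eta$. Thus $r$ and $\pi_U$ agree on $\mathrm{ran}(i)\cup\eta$, and so they are equal. This makes $\delta$ measurable in $K_\alpha$, although $\eta<\delta<\mathrm{lh}(E_\alpha)$. This contradicts (K2).

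Hence $j(f_\gamma)(\eta)=\pi(\gamma)=i(\gamma)$ for all $\gamma\le\theta$. ∎

Call $\beta$ *low at $\nu$* if $\beta>\nu$ is a regular cardinal of $K$ and some extender of $K$ on $\nu$ has index at least $\beta$. This is a first-order notion. If $\beta$ is low at $\nu_\alpha$ in $N$, then $\beta<\mathrm{lh}(E_\alpha)$. So lowness supplies the bounds needed in Lemma 5.

Let $B_\theta$ be the set of limit points $\nu<\kappa$ of $A_\theta$ with $\omega_1\le\mathrm{cf}(\nu)\le\rho$.

**Lemma 10.** *There are functions $g_\gamma:B_\theta\to\kappa$, for $\gamma\le\theta$, with the following property. In all large ultrapowers, every $\eta\in j(B_\theta)$ above $\kappa$ is the critical point of a principal stage $\alpha$, the ordinal $i_{0\alpha}(\theta)$ is low at $\eta$, and $j(g_\gamma)(\eta)=i_{0\alpha}(\gamma)$ for all $\gamma\le\theta$.*

*Proof.* For $\nu\in B_\theta$ choose an increasing sequence $c$ in $A_\theta$ of length $\mathrm{cf}(\nu)$ with limit $\nu$. If there is a unique pair $(\beta,\gamma')$ such that $\beta$ is low at $\nu$ and

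$$\Phi\big(c,\beta,\langle f_\theta(c_k)\rangle,\gamma',\langle f_\gamma(c_k)\rangle\big),$$

let $g_\gamma(\nu)=\gamma'$. Otherwise let $g_\gamma(\nu)=0$.

In a large ultrapower, a tail of the sequence chosen for $\eta$ is a chain of principal stages, by Lemma 9. Let $\alpha$ be its limit. We have $\mathrm{lh}(F_k)>i_{0\alpha}(\theta)$, so $i_{0\alpha}(\theta)$ is low at $\eta$ by Lemma 6. By Lemma 5, the unique pair is $(i_{0\alpha}(\theta),i_{0\alpha}(\gamma))$. ∎

We will pass between ultrapowers by Łoś's theorem, as follows. Let $B\subseteq\kappa$. Suppose that in one ultrapower a first-order statement holds of all increasing $\rho$-sequences in $j(B)$ above $\kappa$. Then it holds in $V_\kappa$ of all such sequences in some tail of $B$. Hence it holds above $\kappa$ in every ultrapower whose small model contains the parameters. We call this *transfer*. It applies equally to statements about single points.

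The next lemma produces the extra strength.

**Lemma 11.** *Given a chain, fix $k$ with $\mathrm{lh}(F_k)<\mathrm{lh}(E_\alpha)$. Let $m$ be a limit cardinal of $W$ with $c_k<m\le\mathrm{lh}(E_{\alpha_k})$ and $\mathrm{cf}^V(m)\le\rho$. Suppose that $m_*=i_k(m)$ is a cardinal of $W$. Put $l=(m^+)^W$ and $l_*=(m_*^+)^W$, and suppose that $l_*\in\mathrm{ran}(i_k)$. Then $i_k(l)=l_*\le\mathrm{lh}(F_k)$.*

*Proof.* Since $\mathrm{lh}(E_{\alpha_k})$ is a successor cardinal of $W$, it is at least $l$. So $i_k(W|l)$ is a level of $W$, of height at most $\mathrm{lh}(F_k)$, whose largest cardinal is $m_*$. Hence $i_k(l)\le l_*\le\mathrm{lh}(E_\alpha)$.

For the converse, let $z\subseteq m$ be in $K_{\alpha_k}$ with $i_k(z)\in W|l_*$. For $\gamma<m$ we have $i_k(z\cap\gamma)\in W|m_*$, and therefore $z\cap\gamma\in W|m$. Since $\mathrm{cf}(m)\le\rho$, Lemma 2 gives a function $G\in W|l$ with domain $c_k$ whose range contains $z\cap\gamma$ for cofinally many $\gamma<m$.

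The set $s=\{a<c_k:G(a)\subseteq z\}$ is in $K_{\alpha_k}$, and hence in $W$. So $z=\bigcup_{a\in s}G(a)$ belongs to $W|l$. By the elementarity of $i_k$, every subset of $m_*$ in $W|l_*$ belongs to $i_k(W|l)$. Thus $l_*\le i_k(l)$. ∎

**Proof of (1).** Let $\tau=\mathrm{cf}(\mu)<\kappa$ and take $\rho=\max(\tau^+,\omega_2)$. In this part all chains have length $\rho$.

Choose increasing regular cardinals $\theta_\xi$, for $\xi<\tau$, cofinal in $\mu$ and above $\kappa^+$. Let $B^0$ consist of the ordinals of cofinality $\rho$ in $\bigcap_\xi B_{\theta_\xi}$. It is unbounded in $\kappa$ and closed under limits of increasing $\rho$-sequences.

For $\gamma<\mu$, take $g_\gamma$ from Lemma 10 for the first $\theta_\xi\ge\gamma$, and put $t_\xi=g_{\theta_\xi}$. By Lemma 10 and transfer, $\gamma<\gamma'$ implies $g_\gamma<g_{\gamma'}$ on a tail of $B^0$.

By Lemmas 5 and 10 and $\tau$ applications of transfer, we can delete an initial segment of $B^0$ so that the following hold.

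- Each $\nu\in B^0$ exceeds $2^\rho$, and the $t_\xi(\nu)$ are low at $\nu$ and strictly increasing in $\xi$.
- For every increasing $\rho$-sequence $c$ in $B^0$ and every $\xi$, the sequence $\langle t_\xi(c_k)\rangle$ converges to $t_\xi(c_*)$.

For $\nu\in B^0$ put

$$m(\nu)=\sup_{\xi<\tau}t_\xi(\nu),\qquad l(\nu)=(m(\nu)^+)^K.$$

From now on we consider only ultrapowers that are large enough for Lemma 10 at $\theta_0$ and whose small models contain $B^0$ and $\langle t_\xi:\xi<\tau\rangle$. In them, every increasing $\rho$-sequence in $j(B^0)$ above $\kappa$ is a chain of principal stages. For a function $f$ and such a chain, we abbreviate $j(f)(c_k)$ and $j(f)(c_*)$ to $f(c_k)$ and $f(c_*)$.

**Claim 12.** *For every such chain and almost all $k$, we have $i_k(m(c_k))=m(c_*)$ and $i_k(l(c_k))=l(c_*)$, and $F_k$ is an extender of $W$ with index at least $l(c_*)$.*

*Proof.* By Lemma 5 and $\tau<\rho$, almost all $k$ satisfy $i_k(t_\xi(c_k))=t_\xi(c_*)$ for all $\xi$ at once. In $V$, the ordinals $m(c_k)$ and $c_k$ have the different cofinalities $\tau$ and $\rho$. So $i_k$ is continuous at $m(c_k)$ and sends it to $m(c_*)$. By lowness, $m(c_k)\le\mathrm{lh}(E_{\alpha_k})$. Now apply Lemmas 6 and 11. ∎

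Call an extender on $\nu\in B^0$ *long* if its index is at least $l(\nu)$. Let $B^1$ be the set of limit points of $B^0$ of cofinality $\rho$, and let $B$ be the set of such limit points of $B^1$.

By Claim 12, every point of $j(B^1)$ above $\kappa$ carries a long extender of $W$. The limit of a chain in $j(B^1)$ carries two, namely $F_k$ and the image under $i_k$ of a long extender of $W$ on $c_k$. By transfer, after deleting an initial segment of $B$, every $\nu\in B$ carries two long extenders of $K$.

Let $E^\nu$ be the second long extender on $\nu$, and let $\pi_\nu:K\to P_\nu$ be its ultrapower map. By Claim 12, every chain in $j(B)$ above $\kappa$ satisfies

$$i_k(E^{c_k})=E^{c_*}\quad\text{for almost all }k.\tag{$*$}$$

Call a function $f$ on $B$ with $f(\nu)\in K|l(\nu)$ *coherent* if, in some ultrapower whose small model contains $f$, every chain in $j(B)$ above $\kappa$ satisfies

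$$i_k(f(c_k))=f(c_*)\quad\text{for almost all }k.$$

This does not depend on the ultrapower. Indeed, identify the values of $f$ with their positions in $<_K$. By Lemma 5 and Claim 12, the displayed condition is then expressed by $\Phi(c,l(c_*),\langle l(c_k)\rangle,f(c_*),\langle f(c_k)\rangle)$, so transfer applies.

We identify functions that agree on a tail of $B$. The identity, the constants below $\kappa$, and $m$ are coherent, and coherent functions are closed under pairing. Each $g_\gamma$ is coherent as well, as we see by using an ultrapower large enough for $\gamma$.

Let $\mathcal F$ be the class of functions $\nu\mapsto\pi_\nu(h)(f(\nu))$ on $B$, where $f$ is coherent and $h\in K$ has domain $K|\kappa$. It contains all coherent functions. Conversely, if $u\in\mathcal F$ and $u(\nu)\in K|l(\nu)$ for all $\nu$, then $u$ is coherent. For we may then assume that $h$ takes its values in $K|\kappa$, in which case $u(\nu)$ is computed from $E^\nu$, $f(\nu)$ and $h\cap(K|\nu)$. Along a chain, almost all $i_k$ preserve these three objects.

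**Claim 13.** *For $u_1,\dots,u_n\in\mathcal F$ and a formula $\varphi$, the truth value of $P_\nu\models\varphi(u_1(\nu),\dots,u_n(\nu))$ is constant on a tail of $B$.*

*Proof.* By pairing, we may write $u_r(\nu)=\pi_\nu(h_r)(f(\nu))$ with a single coherent $f$. Let

$$X=\{x\in K|\kappa:K\models\varphi(h_1(x),\dots,h_n(x))\}.$$

The statement in question is equivalent to $f(\nu)\in\pi_\nu(X\cap(K|\nu))$. Suppose both truth values occur unboundedly often. Then in an ultrapower there is a chain in $j(B)$ above $\kappa$ along which both occur unboundedly often. But almost all $i_k$ send $f(c_k)$, $E^{c_k}$ and $j(X)\cap(W|c_k)$ to the corresponding objects at $c_*$, by coherence and $(*)$. So they preserve the truth value, a contradiction. ∎

Let $P$ be the reduced product of the $P_\nu$ formed from $\mathcal F$ modulo bounded subsets of $B$. Łoś's theorem holds for $P$, by Claim 13 and the use of $<_K$-least witnesses. It is wellfounded, because the $P_\nu$ are and $\mathrm{cf}(\kappa)>\omega$. We take $P$ transitive. Then $x\mapsto[\nu\mapsto\pi_\nu(x)]$ is an elementary embedding of $K$ into $P$.

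If $u\in\mathcal F$ and $u(\nu)<\nu$ for all $\nu$, then $u$ is eventually constant. Otherwise there would be a chain along which $u$ is not eventually constant, whereas coherence gives $u(c_k)=i_k(u(c_k))=u(c_*)$ for almost all $k$. Hence $[\mathrm{id}]=\kappa$, and the embedding has critical point $\kappa$.

Since $l(\nu)=(m(\nu)^+)^{P_\nu}$, we have $l\in\mathcal F$. Put $\delta=[l]$. The first long extender on $\nu$ is an extender of $P_\nu$. So $P$ has an extender on $\kappa$ with index at least $\delta$. By (K2) and (K3), this is an extender of $K$. It remains to prove the following.

**Claim 14.** $\delta\ge\mu^+$.

*Proof.* The ordinals $[g_\gamma]$, for $\gamma<\mu$, are distinct and less than $\delta$. Suppose that $\delta<\mu^+$. Then $P|\delta$ contains at most $\mu$ functions with domain $\kappa$. Divide them into $\tau$ families, each of size less than $\mu$. For each $\xi<\tau$, choose $\gamma_\xi<\mu$ such that $[g_{\gamma_\xi}]$ is in the range of no function of the $\xi$-th family. Then no function in $P|\delta$ with domain $\kappa$ has all the $[g_{\gamma_\xi}]$ in its range.

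For large $\nu\in B$, let $G(\nu)$ be the $<_K$-least function in $K|l(\nu)$ with domain $\nu$ whose range includes $\{g_{\gamma_\xi}(\nu):\xi<\tau\}$. It exists by (K4), since $K$ has no measurable cardinal in $(\nu,l(\nu)]$.

We check that $G$ is coherent. Along a chain, almost all $k$ satisfy $i_k(g_{\gamma_\xi}(c_k))=g_{\gamma_\xi}(c_*)$ for all $\xi$ at once. For such $k$, a function in $W|l(c_k)$ covers the $\tau$ values at $c_k$ exactly when its image under $i_k$ covers those at $c_*$. Also, $G(c_*)$ is in the range of almost all $i_k$. By minimality, $i_k(G(c_k))=G(c_*)$ for almost all $k$.

Thus $[G]\in P|\delta$ is a function with domain $\kappa$ whose range contains every $[g_{\gamma_\xi}]$. This is a contradiction. ∎

So $K$ has an extender on $\kappa$ with index at least $\mu^+$. Its ultrapower includes $H_{\mu^+}^K$, and its initial segments give $\mu^+$ earlier extenders on $\kappa$. This proves (1).

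**Proof of (2).** Take $\mu=\kappa^{+\kappa}$, $\rho=\omega_2$, and $\theta_\xi=\kappa^{+\xi+2}$ for $\xi<\kappa$. Write $t_\xi(\nu)=(\nu^{+\xi+1})^K$.

Fix $\xi$ and an ultrapower large enough for Lemma 10 at $\theta_\xi$. At each point $\nu_\alpha\in j(B_{\theta_\xi})$ above $\kappa$, the models $W$ and $K_\alpha$ agree below $i_{0\alpha}(\theta_\xi)$. So $(\nu_\alpha^{+\xi+1})^W=i_{0\alpha}(t_\xi(\kappa))$, and this ordinal is low at $\nu_\alpha$. By Lemma 5 and transfer there is $\varepsilon_\xi<\kappa$ such that

- $t_\xi(\nu)$ is low at every $\nu\in B_{\theta_\xi}\setminus\varepsilon_\xi$, and
- $\langle t_\xi(c_k)\rangle$ converges to $t_\xi(c_*)$ for every increasing $\omega_2$-sequence $c$ in $B_{\theta_\xi}\setminus\varepsilon_\xi$.

Let $C$ be the club of those $\nu<\kappa$ such that, for all $\xi<\nu$, $\varepsilon_\xi<\nu$ and $\nu$ is a limit point of $A_{\theta_\xi}$. Take an ultrapower large enough for Lemma 10 at $\theta_0$, whose small model contains $C$ and the sequences $\langle B_{\theta_\xi}\rangle$ and $\langle\varepsilon_\xi\rangle$. Choose a continuous increasing sequence $\langle c_k:k<\omega_2\rangle$ in $j(C)$ above $\kappa$. The terms with $\mathrm{cf}(k)=\omega_1$ form a chain, and we let $k$ range over these indices only.

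Put $m_k=(c_k^{+c_k})^W$ and $m_*=(c_*^{+c_*})^W$. By Łoś's theorem, the two properties above hold in $N$ for all $\xi<j(\kappa)$. Lowness gives $m_k\le\mathrm{lh}(E_{\alpha_k})$ and $m_*\le\mathrm{lh}(E_\alpha)$. Call $\xi<c_k$ *good for $k$* if

$$i_k\big((c_k^{+\xi+1})^W\big)=(c_*^{+\xi+1})^W.$$

The ordinals good for $k$ form an initial segment of $c_k$. By Lemma 5, each $\xi<c_*$ is good for almost all $k$.

It follows that, for arbitrarily large $k$, all $\xi<c_k$ are good for $k$. Otherwise, by continuity and Fodor's lemma, a single $\xi<c_*$ would bound the first bad ordinal for stationarily many $k$, and $\xi$ would be good for none of these $k$.

Fix such a $k$, large enough that $m_*$ and $(m_*^+)^W$ are in the range of $i_k$ and the conclusion of Lemma 6 holds. By elementarity,

$$i_k^{-1}(m_*)=\sup_{\xi<c_k}\,i_k^{-1}\big((c_*^{+\xi+1})^W\big)=m_k.$$

Also $\mathrm{cf}(m_k)=\mathrm{cf}(c_k)=\omega_1$. By Lemma 11, $F_k$ is an extender of $W$ on $c_*$ with index at least $(c_*^{+c_*+1})^W$. Since $N$ is elementarily equivalent to $V_\kappa$, some $\nu<\kappa$ carries an extender of $K$ with index at least $(\nu^{+\nu+1})^K$. This completes the proof of the Theorem. ∎

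## 3. Open problems

1. What is the exact consistency strength of $\exists\kappa>\aleph_0\ s(\kappa)\ge\kappa^{+\omega}$? It is at least that of a $(\kappa+\omega+1)$-strong cardinal, and by [1] at most that of $o(\kappa)=\kappa^{+\omega+2}$.
2. Does part (1) of the Theorem hold when $\mathrm{cf}(\mu)=\kappa$? For $\mu=\kappa^{+\kappa}$, our proof finds the long extender only on a cardinal below $\kappa$.
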